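\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{natbib}
\renewcommand{\cite}{\citet}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\weaklimit}[1]{\xrightarrow[#1]{\text{\rm (d)}}}

\begin{document}

\title[Longest paths and the Tracy-Widom distribution]
{A short proof of the Tracy-Widom limit for longest paths
in a directed random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Join each pair of comparable points of $\Z\times\Z$ by a directed edge,
independently with probability $p$, and let $L_{n,m}$ be the length of a
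longest path in an $n\times m$ rectangle. Konstantopoulos and Trinajsti\'c
proved that $L_{n,[n^a]}$ has Tracy-Widom fluctuations for $0<a<3/14$.
We give a short proof of their theorem. Vertices that are not too close are
joined by paths of two edges. This reduces the problem to a single line,
where one Skorokhod embedding is enough. An extension to $a<3/7$ is also
discussed.
\end{abstract}

\maketitle

\section{Introduction}
The directed random graph of \cite{BE84} has integer vertices, and contains
an edge from $i$ to $j$ with probability $p\in(0,1)$, independently for all
$i<j$. The length of its longest path grows linearly, at a rate $C=C(p)$
studied by \cite{FK03}. The same construction makes sense on any partially
ordered set. Here we take $\Z\times\Z$ with the component-wise order, and
write $L_{n,m}$ for the largest number of edges of a path in
$\{0,\ldots,n\}\times\{1,\ldots,m\}$.

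For fixed $m$, \cite{DFK12} showed that the fluctuations of $L_{n,m}$ are
those of {\em Brownian directed percolation}. To describe this model, let
$f=(f^{(1)},\ldots,f^{(m)})$ be bounded functions on the real interval
$[0,n]$, and put
\begin{equation}\label{Lambda}
\Lambda_{n,m}(f):=\sup_{0=t_0\le t_1\le\cdots\le t_m=n}\;
\sum_{j=1}^m\big[f^{(j)}(t_j)-f^{(j)}(t_{j-1})\big].
\end{equation}
Let $Z_{n,m}$ be the value of $\Lambda_{n,m}$ at $m$ independent standard
Brownian motions. By \cite{BAR01} and \cite{GTW01}, $Z_{n,m}/\sqrt n$ has the
law of the largest eigenvalue of an $m\times m$ GUE matrix, whatever $n$ is.
The theorem of \cite{TW94} therefore gives
\begin{equation}\label{TW}
m^{1/6}\Big(\frac{Z_{n,m}}{\sqrt n}-2\sqrt m\Big)
\weaklimit{m\to\infty}F_{\text{TW}},
\end{equation}
where $n$ may depend on $m$ and $F_{\text{TW}}$ is the Tracy-Widom
distribution.

\cite{KT13} proved that $L_{n,[n^a]}$ obeys the same limit law when
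$0<a<3/14$. Theirs is the only proof we know of; the survey of \cite{FKMR23}
outlines the result and refers to them for the details. The main obstacle is
to pass from one line to the next. They do so at a thinned set of
{\em skeleton points}, and build staircase paths inductively in order to
control the accumulated delay. They then compare an upper and a lower bound
with a randomly indexed sum, which they treat by the
Koml\'os-Major-Tusn\'ady (KMT) coupling and a deviation estimate for
counting processes.

The point of this paper is that the obstacle can be avoided. With high
probability, {\em every} two comparable vertices of the rectangle at
horizontal distance $K$ or more are joined by a path, as soon as $K$ is large
compared with $\log n$. Arbitrary paths lying over successive intervals can
then be glued together, after deleting $K$ vertices from each. This expresses
$L_{n,m}$ in the form \eqref{Lambda}, with no use of skeleton points. What
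remains is a statement about one line, and it needs neither the KMT coupling
nor counting processes.

The other ingredients are borrowed. Approximating each line by a Brownian
motion inside \eqref{Lambda} is the method of \cite{GW91}, \cite{BS05} and
\cite{BM05} for last passage percolation, which \cite{KT13} also follow.
The Skorokhod embedding with error about $n^{1/4}$ is the classical argument
of \cite{STR67}. It is the source of the exponent $3/14$ in \cite{BS05}, and
the same rate is known for sums stopped by a renewal process
(\citealp{HOR84}). Our connectivity bound is the familiar proof that a dense
random graph has diameter two. The moment bound in the appendix is due to
\cite{ABBJ94}.

In the last section, which the main proof does not use, we combine the
gluing argument with a stronger coupling to reach $a<3/7$.

\section{The one-dimensional directed random graph}\label{line}
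Consider the graph on $\Z$. Let $L[s,t]$ be the maximum length of a path with
all its vertices in the real interval $[s,t]$, and put
\[
F(t):=L[0,t],\qquad t\ge0.
\]
Thus $F(0)=0$, and $F$ is a step function which increases by $0$ or $1$ at
each integer.

A vertex is a {\em skeleton point} if there is a path to it from every
smaller vertex and a path from it to every larger vertex. We use the standard
regenerative structure of the graph (\citealp{ABBJ94};
\citealp[Sections 3 and 4]{DFK12}): the skeleton points
$\cdots<\Gamma_0\le0<\Gamma_1<\cdots$ form a stationary renewal process
with rate
\begin{equation}\label{lambda}
\lambda_0=\frac1{E(\Gamma_2-\Gamma_1)}=\prod_{k=1}^\infty(1-(1-p)^k)^2>0,
\end{equation}
and the restrictions of the graph to the intervals
$[\Gamma_k,\Gamma_{k+1}]$, $k\ge1$, are i.i.d.\ up to translation.

Let $\gamma\in[s,t]$ be a skeleton point. A path that avoids $\gamma$ can be
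lengthened by rerouting it through $\gamma$ or extending it to $\gamma$.
So longest paths in $[s,t]$, $[s,\gamma]$ and $[\gamma,t]$ all contain
$\gamma$, and
\begin{equation}\label{add}
L[s,t]=L[s,\gamma]+L[\gamma,t].
\end{equation}
By the law of large numbers it follows that, almost surely,
\begin{equation}\label{C}
C:=\lim_{n\to\infty}\frac{L[1,n]}n
=\frac{EL[\Gamma_1,\Gamma_2]}{E(\Gamma_2-\Gamma_1)}.
\end{equation}
Define, for $k\ge1$,
\begin{equation}\label{sigma}
\tau_k:=\Gamma_{k+1}-\Gamma_k,\qquad
\xi_k:=L[\Gamma_k,\Gamma_{k+1}]-C\tau_k,\qquad
\sigma_0^2:=\var\xi_1.
\end{equation}
The pairs $(\tau_k,\xi_k)$ are i.i.d., with $E\xi_1=0$ and
$|\xi_1|\le\tau_1$. By Lemma \ref{moments}, the variables $\Gamma_1$,
$\tau_1$ and $\xi_1$ have moments of all orders.

Finally, $\sigma_0>0$. Indeed, no path contains both $i$ and $i+1$ when the
edge between them is absent, so $C<1$; and $\xi_1=1-C$ on the event
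$\{\tau_1=1\}$, which has positive probability. We write
$\kappa:=\sqrt{\lambda_0\sigma_0^2}$.

\section{Statement of the main result}
Let $G$ be the graph on $\Z\times\Z$ in which, for distinct vertices with
$x\le y$ and $i\le j$, the edge from $(x,i)$ to $(y,j)$ is present with
probability $p\in(0,1)$, independently of all other edges. Its restriction to
$\{0,\ldots,n\}\times\{1,\ldots,m\}$ is denoted by $G_{n,m}$, so $L_{n,m}$ is
the maximum length of a path in $G_{n,m}$.

\begin{theorem}[\citealp{KT13}]\label{main}
Let $\lambda_0$, $C$, $\sigma_0^2$ be given by \eqref{lambda}, \eqref{C},
\eqref{sigma}. If $0<a<3/14$, then
\begin{equation}\label{limit}
n^{a/6}\bigg(\frac{L_{n,[n^a]}-Cn}{\sqrt{\lambda_0\sigma_0^2}\sqrt n}
-2\sqrt{n^a}\bigg)\weaklimit{n\to\infty}F_{\text{\rm TW}}.
\end{equation}
\end{theorem}

The restrictions of $G$ to the lines $\Z\times\{j\}$ are independent copies
of the graph on $\Z$. Let $F^{(j)}$ be the function $F$ of line $j$, and let
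$\mathbf F=(F^{(1)},\ldots,F^{(m)})$. In Section \ref{pathwise} we show that
$L_{n,m}$ is close to $\Lambda_{n,m}(\mathbf F)$. In Section \ref{coupling}
we show that $F$ is close to a Brownian motion with drift. The theorem is
deduced in Section \ref{conclusion}.

\section{Connectivity and pathwise bounds}\label{pathwise}

\begin{definition}
Let $K$ be a positive integer. We call $G_{n,m}$ {\em $K$-linked} if, for all
its vertices $(x,i)$ and $(y,j)$ with $y-x\ge K$ and $i\le j$, there is a
path from $(x,i)$ to $(y,j)$.
\end{definition}

For such a pair there are at least $K-1$ routes $(x,i)\to(z,i)\to(y,j)$ with
$x<z<y$. They have no edges in common, and each is present with probability
$p^2$. Hence
\begin{equation}\label{linked}
P(G_{n,m}\text{ is not $K$-linked})\le(n+1)^2m^2(1-p^2)^{K-1}.
\end{equation}

\begin{lemma}\label{glue}
\emph{(Upper and lower bounds)}
If $G_{n,m}$ is $K$-linked, then
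\[
\big|L_{n,m}+1-\Lambda_{n,m}(\mathbf F)\big|\le Km.
\]
\end{lemma}

\begin{proof}
We count vertices; a path of length $\ell$ has $\ell+1$ of them.

\emph{Lower bound.} Fix $0=t_0\le\cdots\le t_m=n$. On each line $j$, take a
longest path in $[0,t_j]$ and delete its vertices in $[0,t_{j-1}+K]$. The
path has $F^{(j)}(t_j)+1$ vertices, and at most $F^{(j)}(t_{j-1})+1+K$ are
deleted. The remaining piece lies over $(t_{j-1}+K,t_j]$. Each nonempty piece
thus begins at least $K$ to the right of the end of the preceding nonempty
piece, so there is a path in $G_{n,m}$ containing all the pieces. Therefore
\[
L_{n,m}+1\ge\sum_{j=1}^m\big[F^{(j)}(t_j)-F^{(j)}(t_{j-1})-K\big],
\]
and we take the supremum over the $t_j$.

\emph{Upper bound.} Take a longest path in $G_{n,m}$, and let $v_j$ be the
number of its vertices on line $j$. Both coordinates are non-decreasing along
the path, so there are integers $0=t_0\le\cdots\le t_m=n$ such that its piece
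on line $j$ lies over $[t_{j-1},t_j]$. If $v_j>K$, delete the first $K$
vertices of this piece. What is left begins at or after $t_{j-1}+K$, so it
can be reached from the end of a longest path in $[0,t_{j-1}]\times\{j\}$.
The connecting path necessarily stays on line $j$. Hence
\[
F^{(j)}(t_j)\ge F^{(j)}(t_{j-1})+v_j-K.
\]
This also holds if $v_j\le K$, because $F^{(j)}$ is non-decreasing. Summing
over $j$ gives $L_{n,m}+1=\sum_jv_j\le\Lambda_{n,m}(\mathbf F)+Km$.
\end{proof}

\section{Estimates in probability and Brownian directed percolation}

\subsection{Coupling with Brownian motion}\label{coupling}
We use Skorokhod's embedding in the following form
(\citealp[Ch.~7]{SKO65}; for the moments see also
\citealp[Thm.~A.1]{HH80}).

\begin{theorem}\label{sko}
Let $(R_k)_{k\ge0}$ be a random walk started at $0$, whose i.i.d.\ steps have
mean zero and moments of all orders. There exist a standard Brownian motion
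$B$ and random times $0=T_0\le T_1\le\cdots$ such that $(B_{T_k})_{k\ge0}$
has the law of $(R_k)_{k\ge0}$, and the differences $T_k-T_{k-1}$ are i.i.d.\
with mean $ER_1^2$ and moments of all orders.
\end{theorem}

We normalize the walk so that the times $T_k$ advance at the same mean speed
as the skeleton points. Then $T_k$ is within about $\sqrt n$ of
$\Gamma_{k+1}$ for $k\le n$, and over such a time $B$ moves by about
$n^{1/4}$.

\begin{lemma}\label{approx}
Let $\beta>1/4$. The graph on $\Z$ and a standard Brownian motion $B$ can be
defined on one probability space so that
\begin{equation}\label{close}
P\Big(\sup_{0\le t\le n}|F(t)-Ct-\kappa B_t|>n^\beta\Big)=O(1/n).
\end{equation}
\end{lemma}

\begin{proof}
Put $X(t):=F(t)-Ct$ and $S_k:=\tau_1+\cdots+\tau_k=\Gamma_{k+1}-\Gamma_1$.
Apply Theorem \ref{sko} to $R_k:=(\xi_1+\cdots+\xi_k)/\kappa$, and then
sample the graph from its conditional law given that $(R_k)$ equals
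$(B_{T_k})$. By \eqref{add},
\begin{equation}\label{embed}
X(\Gamma_{k+1})-X(\Gamma_1)=\xi_1+\cdots+\xi_k=\kappa B_{T_k},\qquad k\ge0.
\end{equation}
Moreover, $ET_1=\sigma_0^2/\kappa^2=1/\lambda_0=ES_1$.

Fix $0<\epsilon<\beta-1/4$. Outside an event of probability $O(1/n)$:
\begin{itemize}
\item[(a)] $\Gamma_1,\tau_1,\ldots,\tau_n$ are all at most $n^{1/4}$;
\item[(b)] $|T_k-k/\lambda_0|$ and $|S_k-k/\lambda_0|$ are at most
$n^{1/2+\epsilon}$ for all $k\le n$;
\item[(c)] $|B_u-B_i|\le n^{1/4+\epsilon}$ for all $i\in\{0,\ldots,n\}$ and
all real $u\ge0$ with $|u-i|\le3n^{1/2+\epsilon}$.
\end{itemize}
Indeed, let $r\ge2$. A sum of $k$ centered i.i.d.\ variables with finite
$r$th moment has $r$th absolute moment $O(k^{r/2})$, by the
Marcinkiewicz-Zygmund inequality. So Markov's inequality and a union bound
show that (a) fails with probability $O(n^{1-r/4})$ and (b) with probability
$O(n^{1-r\epsilon})$, and we may take $r$ as large as we like. By the
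reflection principle, applied forwards and backwards from each $i$, (c) fails
with probability at most $4(n+1)\exp(-n^\epsilon/6)$.

Assume (a)--(c). Let $t\in[0,n]$, put $i=[t]$, and let $k\ge0$ be the least
index with $\Gamma_{k+1}\ge i$. Then $k\le n$. By (a), both $\Gamma_{k+1}-i$
and $\Gamma_1$ lie in $[0,n^{1/4}]$, so $|S_k-i|\le n^{1/4}$. By (b),
$|T_k-i|\le3n^{1/2+\epsilon}$. Using (c) with $u=T_k$ and with $u=t$, we get
\[
|B_{T_k}-B_t|\le2n^{1/4+\epsilon}.
\]
On the other hand, $X(0)=0$, and $X$ changes by at most $1$ from one integer
to the next. So \eqref{embed} gives
\[
|X(t)-\kappa B_{T_k}|
\le|X(t)-X(i)|+|X(i)-X(\Gamma_{k+1})|+|X(\Gamma_1)|\le1+2n^{1/4}.
\]
Hence $|X(t)-\kappa B_t|\le1+2n^{1/4}+2\kappa n^{1/4+\epsilon}$, which is at
most $n^\beta$ for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{conclusion}
Let $m=[n^a]$ and $b=1/2-a/6$. The condition $a<3/14$ says that $b-a>1/4$, so
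we can fix $\beta$ with $1/4<\beta<b-a$. Put $K=[n^\beta]$.

Construct $G$ by using an independent copy of the coupling of Lemma
\ref{approx} on each line, and adding the edges between different lines
independently. This provides independent Brownian motions $B^{(j)}$, from
which we define $Z_{n,m}$. By \eqref{linked}, \eqref{close} and $m/n\to0$,
with probability tending to $1$ the graph $G_{n,m}$ is $K$-linked and
\[
\sup_{0\le t\le n}|F^{(j)}(t)-Ct-\kappa B^{(j)}_t|\le n^\beta,
\qquad j=1,\ldots,m.
\]
On this event, replacing every $F^{(j)}(t)$ by $Ct+\kappa B^{(j)}_t$ changes
each sum in \eqref{Lambda} by at most $2mn^\beta$, and turns
$\Lambda_{n,m}(\mathbf F)$ into $Cn+\kappa Z_{n,m}$. With Lemma \ref{glue}
we obtain
\[
|L_{n,m}-Cn-\kappa Z_{n,m}|\le1+3mn^\beta=o(n^b).
\]
Consequently, the left-hand side of \eqref{limit} differs from
$n^{a/6}(Z_{n,m}/\sqrt n-2\sqrt{n^a})$ by a term which tends to $0$ in
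probability. Since $n^a/m\to1$ and
$0\le n^{a/6}(\sqrt{n^a}-\sqrt m)\le n^{-a/3}$, the theorem follows from
\eqref{TW}.
\qed

\begin{remark}
The bound \eqref{linked} uses the fact that $p$ is constant. \cite{KT13} also
discuss a variant in which the edge probabilities depend on the distance.
We do not treat that variant here.
\end{remark}

\section{Rectangles of larger width}
The restriction $a<3/14$ came only from the condition $\beta>1/4$ in Lemma
\ref{approx}. It can be relaxed at the price of a much deeper coupling.
We quote the one-dimensional case of Theorem 2 of the preprint of
\cite{BSH20}.

\begin{theorem}\label{cumulative}
Let $H$ be a right-continuous real process with $H(0)=0$, and let
$0=S_0<S_1<\cdots$ be random times such that the cycles
\[
\big(S_{k+1}-S_k;\ H(S_k+t)-H(S_k),\ 0<t\le S_{k+1}-S_k\big),\qquad k\ge0,
\]
are i.i.d. Suppose that $S_1$ and $\sup_{t\le S_1}|H(t)|$ have finite moments
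of order $r>2$. Put $c=EH(S_1)/ES_1$ and $v=\var(H(S_1)-cS_1)/ES_1$. Then $H$
can be coupled with a standard Brownian motion $B$ so that, for some constant
$A$ and all $n\ge1$, $x>0$,
\[
P\Big(\sup_{0\le t\le n}|H(t)-ct-\sqrt v\,B_t|\ge x\Big)\le Anx^{-r}.
\]
\end{theorem}

This yields the range that \cite{BM05} obtained for last passage percolation
with i.i.d.\ weights having all moments.

\begin{theorem}
The convergence \eqref{limit} holds for all $0<a<3/7$.
\end{theorem}

\begin{proof}
Now $b-a>0$. Fix $0<\beta<b-a$, and let $r=2/\beta$. By Section \ref{line},
Theorem \ref{cumulative} applies to $H(t):=L[\Gamma_1,\Gamma_1+t]$ and
$S_k=\Gamma_{k+1}-\Gamma_1$, with $c=C$ and $v=\kappa^2$. Sample the graph
from its conditional law given $H$. By \eqref{add},
\[
H(t)-F(t)=\big[F(t+\Gamma_1)-F(t)\big]-F(\Gamma_1).
\]
Both terms on the right lie in $[0,\Gamma_1]$, so $|H(t)-F(t)|\le\Gamma_1$.
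Taking $x=n^\beta/2$ and using $E\Gamma_1^r<\infty$, we get \eqref{close} for
this $\beta$. The argument of Section \ref{conclusion} then applies without
change.
\end{proof}

\appendix
\section{}
The following estimate goes back to \cite{ABBJ94}. We include its proof for
completeness.

\begin{lemma}\label{moments}
The variables $\Gamma_1$ and $\tau_1$ have moments of all orders.
\end{lemma}

\begin{proof}
By induction on $i$, a vertex $x$ is a skeleton point if and only if the
following two conditions hold for every $i\ge1$: the vertex $x+i$ receives an
edge from $[x,x+i)$, and the vertex $x-i$ sends an edge into $(x-i,x]$.
Each condition fails with probability $(1-p)^i$.

Fix $k$, and call $x$ {\em good} if the conditions hold for all $i\le k$.
This event has probability at least $\lambda_0$ and depends only on the edges
inside $[x-k,x+k]$. So the $k$ vertices $2k,4k,\ldots,2k^2$ are good
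independently. If none of them is a skeleton point, then either none is good,
or one of them violates a condition with $i>k$. Thus
\[
P(\Gamma_1>2k^2)\le(1-\lambda_0)^k+2k\sum_{i>k}(1-p)^i.
\]
The right-hand side decays exponentially in $k$, so $\Gamma_1$ has all
moments. So does $\tau_1$, because stationarity gives
$P(\Gamma_1=\ell)=\lambda_0P(\tau_1\ge\ell)$ for $\ell\ge1$.
\end{proof}

\end{document}
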